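# Subadditive bijections: explicit examples and a counterexample to the converse of Minkowski's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonetti recently constructed a non-measurable subadditive bijection $f$ of $(0,\infty)$ with $\liminf_{t\to0}f(t)=0$ and $\limsup_{t\to0}f(t)=1$. We strengthen this in two directions. First, $f$ can be chosen so that $f^{-1}$ satisfies the full Minkowski inequality for nonnegative functions on any finite set with positive weights whose rational span does not contain $1$. Hence the regularity assumption in Matkowski's converse of Minkowski's inequality cannot be dropped, and his convexity conjecture is false. Second, Leonetti's theorem has an explicit witness of Baire class 2, and none of Baire class 1.

## 1. Introduction

Write $\mathbb R_+=(0,\infty)$. For a bijection $f$ of $\mathbb R_+$ we put $\varphi=f^{-1}$ and $f(0)=\varphi(0)=0$. For an integrable simple function $h$ on a measure space $(\Omega,\Sigma,\mu)$, let
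$$P_\varphi(h)=\varphi^{-1}\Big(\int_\Omega\varphi\circ|h|\,d\mu\Big).$$
For $\varphi(t)=t^p$ with $p\ge1$, subadditivity of $P_\varphi$ is Minkowski's inequality.

### Known results

**Theorem M** (Matkowski [6]). *Suppose that*
$$0<\mu(A)<1<\mu(B)<\infty\quad\text{for some }A,B\in\Sigma. \tag{1}$$
*If $P_\varphi$ is subadditive on the nonnegative integrable simple functions and $\lim_{t\to0}\varphi^{-1}(t)=0$, then $\varphi(t)=\varphi(1)t^p$ for some $p\ge1$.*

**Theorem MŚ** (Matkowski and Świątkowski [8]). *An injective subadditive function $f:\mathbb R_+\to\mathbb R_+$ with $\lim_{t\to0}f(t)=0$ is continuous.*

Matkowski and Świątkowski [8] asked whether a subadditive bijection of $\mathbb R_+$ can have lower limit $0$ and a finite positive upper limit at the origin. After treating certain rational cones in [4], Leonetti [5] gave a positive answer. He constructed a subadditive bijection with
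$$\liminf_{t\to0}f(t)=0,\qquad \limsup_{t\to0}f(t)=1. \tag{$*$}$$
His function is $f(t)=t+|T(t)|/(1+|T(t)|)$, where $T$ is a discontinuous additive function built by transfinite recursion. In particular, it is not Lebesgue measurable.

As explained in [5, §4], the underlying problem is whether the limit condition in Theorem M can be weakened. Leonetti's theorem shows that one step of the proof fails under $(*)$. It does not show that Theorem M fails, and his function is not a counterexample to it (Remark 6).

A related conjecture of Matkowski [7] concerns arbitrary bijections $\varphi$ and measure spaces with two disjoint sets of finite positive measure. It states that subadditivity of $P_\varphi$ on nonnegative simple functions implies convexity of $\varphi$. For two atoms of mass $1$ this was proved in [9].

### New results

**Theorem A.** *Let $d\ge2$, and let $a_1,\dots,a_d>0$ satisfy $1\notin\operatorname{span}_{\mathbb Q}\{a_1,\dots,a_d\}$. There is a subadditive bijection $f$ of $\mathbb R_+$ satisfying $(*)$ such that, with $\varphi=f^{-1}$,*
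$$f\Big(\sum_{i=1}^d a_i\varphi(x_i+y_i)\Big)\le f\Big(\sum_{i=1}^d a_i\varphi(x_i)\Big)+f\Big(\sum_{i=1}^d a_i\varphi(y_i)\Big) \tag{2}$$
*for all $\mathbf x,\mathbf y\in[0,\infty)^d$.*

Subadditivity of $f$ is exactly the case of (2) in which $\mathbf x$ and $\mathbf y$ have disjoint supports. Thus Theorem A contains Leonetti's theorem.

**Corollary.** *In Theorem M, the condition $\lim_{t\to0}\varphi^{-1}(t)=0$ cannot be dropped. It cannot even be weakened to the two conditions $\liminf_{t\to0}\varphi^{-1}(t)=0$ and $\limsup_{t\to0}\varphi^{-1}(t)<\infty$. The convexity conjecture of [7] is false.*

*Proof.* Apply Theorem A to two atoms of mass $1/\sqrt2$. This space satisfies (1). By $(*)$, the bijection $\varphi$ is not monotone. Hence it is not continuous, so it is neither convex nor a power function. ∎

The second theorem determines the least Baire class of a function as in Leonetti's theorem.

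**Theorem B.**

1. *There is an explicit subadditive bijection $f$ of $\mathbb R_+$ of Baire class 2 that satisfies $(*)$. It satisfies $x<f(x)\le x+1$ everywhere, and $f(x)=x+1$ outside an $F_\sigma$ set of Hausdorff dimension zero.*
2. *Let $f:\mathbb R_+\to\mathbb R_+$ be injective and subadditive, with $\liminf_{t\to0}f(t)=0$. If $f$ is of Baire class 1 on some interval $(0,\eta)$, then $\lim_{t\to0}f(t)=0$ and $f$ is continuous.*

The example in Theorem B uses no Hamel basis and no transfinite recursion. In Section 4 we show that the restriction to nonnegative functions in the Corollary is essential.

## 2. Proof of Theorem A

We prescribe $f(t)$ only up to an interval, which depends on two homomorphic images of $t$. We also require that the corresponding images of $a_i\varphi(x)$ depend additively, or almost additively, on $x$. The hypothesis on the weights makes these requirements compatible.

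Bijectivity will come from Banach's form of the Schröder–Bernstein theorem [1]:

> If $h:X\to Y$ and $g:Y\to X$ are injective, there is a bijection $f:X\to Y$ such that, for every $t\in X$, either $f(t)=h(t)$ or $g(f(t))=t$.

Let $b_1,\dots,b_k$ be a $\mathbb Z$-basis of the group generated by $a_1,\dots,a_d$, and put $b_0=1$. By hypothesis, $b_0,\dots,b_k$ are linearly independent over $\mathbb Q$. Fix the constants
$$a=\min_i a_i,\qquad D=2\sum_i a_i,\qquad \Lambda=\frac Da>1,\qquad \kappa=\frac1{4\Lambda+6},\qquad K=4D+2 .$$
The cardinality of the continuum is denoted by $\mathfrak c$.

### 2.1. A family of intervals and an additive function

The function $\psi(v)=v/(1+v)$, also used in [5], is increasing and subadditive on $\mathbb R_+$. For $m\in\mathbb Q$ put
$$\ell(m)=\psi\big(m+\sqrt{m^2+1}\big),\qquad u(m)=\psi\big(m+\sqrt{m^2+4}\big),\qquad I_m=(\ell(m),u(m)).$$
Each $I_m$ is a nonempty open subinterval of $(0,1)$. The triangle inequality for the plane vectors $(m,1)$ and $(m',1)$ gives
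$$u(m+m')\le\ell(m)+\ell(m'). \tag{3}$$
Also $u(m)\to0$ as $m\to-\infty$, and $\ell(m)\to1$ as $m\to+\infty$.

Fix a nonzero $\mathbb Q$-linear map $T:\mathbb R\to\mathbb Q$.

**Lemma 1.** *Let $m\in\mathbb Q$ and $y\in\mathbb R$. Every nonempty open interval contains $\mathfrak c$ points $t$ such that $T(t)=m$ and $T(a_it)=T(a_iy)$ for all $i$.*

*Proof.* The $\mathbb Q$-linear map $t\mapsto(T(b_jt))_{j=0}^k$ is onto $\mathbb Q^{k+1}$. Otherwise there would be rationals $r_j$, not all zero, with $T(t\sum_j r_jb_j)=0$ for all $t$. This is impossible because $\sum_j r_jb_j\neq0$.

The kernel has dimension $\mathfrak c$. It is therefore dense, and rescaling a basis by rationals shows that it has $\mathfrak c$ points in every neighbourhood of $0$. Hence every fibre has $\mathfrak c$ points in every nonempty open interval. Take the fibre over $(m,T(b_1y),\dots,T(b_ky))$. ∎

### 2.2. A group with a dense line

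Let $c_0$ be the space of real null sequences $\xi=(\xi_n)_{n\ge1}$ with the supremum norm, and let
$$L=\{\xi\in c_0:\ \xi_n\in4^n\mathbb Z\text{ for all }n\},\qquad G=c_0/L .$$
Write $[\xi]$ for the class of $\xi$, and $\xi\equiv\xi'$ if $[\xi]=[\xi']$. With $|\gamma|=\inf\{\|\xi\|:[\xi]=\gamma\}$, the group $G$ is a connected metric group. The next lemma adapts Rolewicz's construction of monothetic groups [10].

**Lemma 2.** *There is $\theta\in c_0$ with $\|\theta\|\le1$ such that, for every $R$, the set $\{([b_0t\theta],\dots,[b_kt\theta]):t>R\}$ is dense in $G^{k+1}$.*

*Proof.* Put $b=\max_j|b_j|\ge1$ and $R_0=1$. We choose $\theta_n$ and $R_n$ recursively.

Choose $0<\theta_n<1/(nbR_{n-1})$ outside the countable field generated by the $b_j$ and $\theta_1,\dots,\theta_{n-1}$. Then the numbers $b_j\theta_l$, for $0\le j\le k$ and $1\le l\le n$, are linearly independent over $\mathbb Q$. By Kronecker's theorem, the curve
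$$t\mapsto(b_jt\theta_l\bmod4^l)_{0\le j\le k,\ 1\le l\le n},\qquad t\ge n,$$
is dense in the corresponding torus. By compactness, choose $R_n>\max(n,R_{n-1})$ so that the part with $n\le t\le R_n$ is $1/n$-dense in the maximum metric.

If $0<t\le R_n$ and $l>n$, then $|b_jt\theta_l|<1/n$. So, given $\xi^0,\dots,\xi^k\in c_0$, there is $t\in[n,R_n]$ with
$$\big|[b_jt\theta-\xi^j]\big|\le\frac1n+\sup_{l>n}|\xi^j_l|\qquad(0\le j\le k).$$
Let $n\to\infty$. ∎

Write $v_+=\max(v,0)$. For $\xi\in c_0$ and $\gamma\in G$, define
$$q_n(\xi)=\kappa\|\xi\|-\xi_n,\qquad p(\xi)=\sum_{n\ge1}2^{-n}\big(q_n(\xi)+D\big)_+,\qquad N(\gamma)=\inf_{[\xi]=\gamma}p(\xi).$$
Each $q_n$ is subadditive and 2-Lipschitz. Hence $p$ and $N$ are 2-Lipschitz.

**Lemma 3.** *The function $N$ takes every value in $\mathbb R_+$.*

*Proof.* Since $G$ is connected, it suffices to prove that $\inf N=0$ and $\sup N=\infty$.

Let $\xi$ have its first $n$ entries equal to $2D$ and the others equal to $0$. Then $q_l(\xi)+D\le0$ for $l\le n$, and $q_l(\xi)+D\le2D$ for $l>n$. So $p(\xi)\le2D\cdot2^{-n}$, and $\inf N=0$.

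Next, let $\gamma_j$ be the class of the sequence whose only nonzero entry is $4^j/2$, in position $j$. Let $\xi$ be any representative of $\gamma_j$. Then $\|\xi\|\ge4^j/2$. Let $n$ be the least integer greater than $j$ with $4^n>\|\xi\|$. Since $\xi_n\in4^n\mathbb Z$, we have $\xi_n=0$. Moreover $\|\xi\|\ge4^{n-1}/2$: this was just noted if $n=j+1$, and follows from minimality otherwise. Thus
$$p(\xi)\ge2^{-n}\kappa\|\xi\|\ge\kappa2^{n-3}\ge\kappa2^{j-2}.$$
Hence $N(\gamma_j)\to\infty$. ∎

For $t>0$ put
$$M(t)=N([t\theta]),\qquad \nu(t)=\min\{Kt,\,M(t)\}\ge0 .$$

### 2.3. A correction term

Choose numbers
$$h_t\in\nu(t)+I_{T(t)}\qquad(t\in\mathbb R_+)$$
so that the family $(h_t)$ is linearly independent over $\mathbb Q$. This is possible by a recursion of length $\mathfrak c$, since the span of fewer than $\mathfrak c$ reals contains no interval. Extend the family to a Hamel basis $\mathcal B$ of $\mathbb R$. For $n\ge1$ define
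$$J_n=\{h_t:\ at\le2^{-n}\},\qquad H_n=\operatorname{span}_{\mathbb Q}(\mathcal B\setminus J_n),\qquad \rho_n=\Lambda\,\mathbf 1_{\mathbb R\setminus H_n}+\mathbf 1_{J_n}.$$
The sets $J_n$ decrease and have empty intersection. So each real $x$ lies in $H_n$ for all large $n$, and $\rho(x)=(\rho_n(x))_{n\ge1}$ belongs to $c_0$. Put
$$\delta(x,y)=\rho(x)+\rho(y)-\rho(x+y)\in c_0 .$$

**Lemma 4.** *For $x,y>0$ and $n\ge1$:*

- (a) $-1\le\delta_n(x,y)\le2\Lambda+2$;
- (b) *if $x\in J_n$ or $y\in J_n$, then $\delta_n(x,y)\ge1$;*
- (c) *if $x,y\in J_n$, then $\delta_n(x,y)\ge\Lambda+1$.*

*Proof.* We have $0\le\rho_n\le\Lambda+1$, and $\rho_n=\Lambda+1$ on $J_n$. This gives (c) and the upper bound in (a). The lower bound holds because the indicator of the complement of a subgroup is subadditive.

For (b), let $x\in J_n$. If $y\notin H_n$, then $\delta_n(x,y)\ge\rho_n(y)\ge\Lambda>1$. If $y\in H_n$, then $x+y\notin J_n$, since otherwise $y\in H_n\cap\operatorname{span}_{\mathbb Q}J_n=\{0\}$. So $\rho_n(x+y)\le\Lambda$, and again $\delta_n(x,y)\ge1$. ∎

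Let $E:\mathbb R\to\mathbb R$ and $C:\mathbb R\to c_0$ be $\mathbb Q$-linear maps with
$$E(h_t)=t,\qquad C(h_t)=t\theta+\rho(h_t)\qquad(t>0).$$

### 2.4. The bijection

Call a pair $(t,x)\in\mathbb R_+^2$ *admissible* if:

- **(R1)** $x\in\nu(t)+I_{T(t)}$;
- **(R2)** $T(a_it)=T(a_iE(x))$ for all $i$;
- **(R3)** $\big|[a_i(t\theta-C(x)+\rho(x))]\big|<a_i/6$ for all $i$;
- **(R4)** for every $n\ge1$, if $at\le2^{-n}$ then $x\in J_n$.

**Lemma 5.** *There is a bijection $f$ of $\mathbb R_+$ such that $(t,f(t))$ is admissible for every $t>0$.*

*Proof.* The map $t\mapsto h_t$ is injective, and each pair $(t,h_t)$ is admissible by construction.

Fix $x>0$. We claim that $(t,x)$ is admissible for $\mathfrak c$ values of $t$. Choose $m\in\mathbb Q$ with $u(m)<x$. By Lemma 3, the open set
$$U=\{\gamma\in G:\ N(\gamma)\in x-I_m\}$$
is nonempty. By Lemma 2, there is $t>\max(x/K,1/a)$ such that $[t\theta]\in U$ and $[b_jt\theta]$ is as close as we wish to $[b_j(C(x)-\rho(x))]$ for $1\le j\le k$. Each $a_i$ is an integer combination of $b_1,\dots,b_k$, so we can arrange that (R3) holds.

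By continuity, there is an open interval of values $t>\max(x/K,1/a)$ for which $[t\theta]\in U$ and (R3) holds. On this interval (R4) is vacuous. Also $M(t)<x<Kt$ there, so $\nu(t)=M(t)$ and $x\in\nu(t)+I_m$. By Lemma 1, the interval contains $\mathfrak c$ points satisfying both $T(t)=m$ and (R2). This proves the claim.

A recursion of length $\mathfrak c$ now gives an injection $g:\mathbb R_+\to\mathbb R_+$ with $(g(x),x)$ admissible for all $x$. Apply Banach's theorem to $t\mapsto h_t$ and $g$. ∎

Fix such an $f$. By (R1),
$$\ell(T(t))<f(t)<Kt+u(T(t))<Kt+1 .$$
Every fibre of $T$ is dense. So for every $m\in\mathbb Q$,
$$\liminf_{t\to0}f(t)\le u(m),\qquad \ell(m)\le\limsup_{t\to0}f(t)\le1 .$$
Letting $m\to-\infty$ and $m\to+\infty$ gives $(*)$.

### 2.5. The Minkowski inequality

Inequality (2) is trivial if $\mathbf x=0$ or $\mathbf y=0$. Otherwise the three numbers
$$s=\sum_ia_i\varphi(x_i),\qquad s'=\sum_ia_i\varphi(y_i),\qquad r=\sum_ia_i\varphi(x_i+y_i)$$
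are positive. By (R2), $T(a_i\varphi(x))=T(a_iE(x))$ for $x>0$, and this also holds for $x=0$. The right side is additive in $x$, so $T(r)=T(s)+T(s')$.

It now suffices to prove
$$\nu(r)\le\nu(s)+\nu(s'). \tag{4}$$
Indeed, (R1), (3) and (4) give
$$f(r)<\nu(r)+u(T(r))\le\nu(s)+\ell(T(s))+\nu(s')+\ell(T(s'))<f(s)+f(s').$$

By (R3), for each $x>0$ and each $i$ there is $e^i(x)\in c_0$ with $\|e^i(x)\|<1/6$ and
$$a_i\varphi(x)\theta\equiv a_i\big(C(x)-\rho(x)+e^i(x)\big).$$
Let $O=\{i:x_i>0,\ y_i>0\}$ and $\sigma=\sum_{i\in O}a_i$. For $i\notin O$ we have $\varphi(x_i+y_i)=\varphi(x_i)+\varphi(y_i)$. Since $C$ is additive, it follows that
$$r\theta\equiv s\theta+s'\theta+c,\qquad\text{where }\ c=\sum_{i\in O}a_i\,\delta(x_i,y_i)+e,\quad\|e\|\le\frac\sigma2. \tag{5}$$
By Lemma 4(a), $\|c\|\le(2\Lambda+3)\sigma$, so $\kappa\|c\|\le\sigma/2$. Therefore
$$q_n(c)\le\sum_{i\in O}a_i\big(1-\delta_n(x_i,y_i)\big).$$
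If $s\le2^{-n}$, then $a\varphi(x_i)\le2^{-n}$, so (R4) gives $x_i\in J_n$ for every $i\in O$. The same holds for $s'$ and $y_i$. Since $2\sigma\le D$, and $\Lambda\sigma\ge\Lambda a=D$ when $O\ne\emptyset$, Lemma 4 yields
$$q_n(c)\le\begin{cases}D&\text{always},\\ 0&\text{if }\min(s,s')\le2^{-n},\\ -D&\text{if }\max(s,s')\le2^{-n}\text{ and }O\ne\emptyset.\end{cases} \tag{6}$$

We use these bounds together with $\sum_{n:\,2^{-n}<v}2^{-n}\le2v$ for $v>0$. Let $\xi\equiv s\theta$ and $\xi'\equiv s'\theta$ be arbitrary representatives.

**(i) $\nu(r)\le M(s)+M(s')$.** By subadditivity of $q_n$ and the first line of (6),
$$q_n(\xi+\xi'+c)+D\le(q_n(\xi)+D)+(q_n(\xi')+D).$$
By (5), $M(r)\le p(\xi+\xi'+c)\le p(\xi)+p(\xi')$. Take the infimum over $\xi$ and $\xi'$.

**(ii) $\nu(r)\le Ks+M(s')$, and symmetrically $\nu(r)\le M(s)+Ks'$.** The first two lines of (6) give
$$p(\xi'+c)\le p(\xi')+\sum_n2^{-n}q_n(c)_+\le p(\xi')+2Ds.$$
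Since $p$ is 2-Lipschitz and $\|\theta\|\le1$,
$$M(r)\le p(\xi'+c+s\theta)\le p(\xi')+(2D+2)s.$$
Take the infimum over $\xi'$.

**(iii) $\nu(r)\le Ks+Ks'$.** If $O=\emptyset$, then $r=s+s'$ and this is clear. If $O\ne\emptyset$, the first and third lines of (6) give $p(c)\le2D\cdot2\max(s,s')$. Hence
$$M(r)\le p\big(c+(s+s')\theta\big)\le(4D+2)(s+s')=K(s+s').$$

The number $\nu(s)+\nu(s')$ is one of the four upper bounds in (i)–(iii). This proves (4), and hence (2).

Finally, for $s,s'>0$ apply (2) to $\mathbf x=(f(s/a_1),0,\dots,0)$ and $\mathbf y=(0,f(s'/a_2),0,\dots,0)$. This gives $f(s+s')\le f(s)+f(s')$, and Theorem A is proved. ∎

**Remark 6.** No bijection with $t\le f(t)\le t+1$ satisfies both $(*)$ and (2), for any positive weights with $d\ge2$. This applies to Leonetti's function and to the function of Theorem B.

To see this, suppose that $P(\mathbf x)=f(\sum_ia_i\varphi(x_i))$ is subadditive. The bounds on $f$ give $P(\mathbf x)\ge a_1(x_1-1)$. Since $P(\mathbf x)\ge P(n\mathbf x)/n$ for all $n$, we get $P(\mathbf x)\ge a_1x_1$. For $0<a_1s<t$, take $\mathbf x=(f(s),f((t-a_1s)/a_2),0,\dots,0)$. Then $a_1f(s)\le f(t)$. As $\inf f=0$, this forces $\lim_{s\to0}f(s)=0$.

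## 3. Proof of Theorem B

The notation of this section is independent of Section 2.

### 3.1. The explicit example

**A graded semigroup.** For $k\ge1$ let
$$X_k=\Big\{\sum_{j\ge1}d_j2^{-j!}:\ d_j=k\text{ for odd }j,\ \ d_j\in\{0,\dots,k\}\text{ for even }j\Big\},$$
and put
$$S_k=(X_k+\mathbb Q)\cap\mathbb R_+,\qquad S=\bigcup_{k\ge1}S_k .$$
Each $X_k$ is compact. For every $n$ it is covered by $(k+1)^n$ intervals of length $2k\cdot2^{-(n+1)!}$. So each $S_k$ is a dense $F_\sigma$ subset of $\mathbb R_+$, and $S$ has Hausdorff dimension zero. Clearly $S_k+S_l\subseteq S_{k+l}$.

The sets $S_k$ are pairwise disjoint, by Liouville's argument. If $k\ne l$, an element of $X_k-X_l$ has the form $z=\sum_jn_j2^{-j!}$, where the integers $n_j$ are bounded and infinitely many are nonzero. For large $n$ the tail $\tau_n=\sum_{j>n}n_j2^{-j!}$ is nonzero, because its first nonzero term dominates. Also $2^{n!}\tau_n\to0$. If $z$ were rational with denominator $q$, then $q2^{n!}\tau_n$ would be an integer for every $n$. So $z$ is irrational.

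**An injection.** Define
$$F(x)=x+\tfrac1k\quad(x\in S_k),\qquad F(x)=x+1\quad(x\in\mathbb R_+\setminus S).$$
On the positive part of each coset of $\mathbb Q$, the map $F$ is a rational translation. So $F$ is injective. Its range is the $F_\sigma$ set
$$(1,\infty)\cup\bigcup_k\big(S_k\cap(\tfrac1k,\infty)\big).$$
Thus the set of missing values $Z=\mathbb R_+\setminus F(\mathbb R_+)$ is a $G_\delta$ subset of $(0,1]$.

**Filling in the missing values.** For $\varepsilon\in\{0,1\}^{\mathbb N}$ put
$$c_k(\varepsilon)=r_k+k\sum_{j\text{ odd}}2^{-j!}+\sum_{i\ge1}\varepsilon_i\,2^{-(2i+2k)!}.$$
The last sum is always less than $1/(8k)$. So we can take $r_k$ to be the first rational, in a fixed enumeration, for which all values of $c_k$ lie in $(0,\frac1{4k})$. Then $c_k$ is a homeomorphism onto a compact subset of $S_k$.

Let $Y_k$ be the image under $c_k$ of the sequences with infinitely many ones. It is a $G_\delta$ set, and
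$$g_k(c_k(\varepsilon))=\frac1{k+1}+\frac1{k(k+1)}\sum_{i\ge1}\varepsilon_i2^{-i}$$
defines a continuous bijection $g_k:Y_k\to(\frac1{k+1},\frac1k]$. Put
$$V_k=g_k^{-1}(Z),\qquad W_k=\bigcup_{j\ge1}\Big(V_k+\frac j{2k}\Big).$$
Since $V_k\subseteq(0,\frac1{4k})$, the translates $V_k+\frac j{2k}$, $j\ge0$, lie in pairwise disjoint open intervals. So $V_k$ and $W_k$ are disjoint $G_\delta$ subsets of $\mathbb R$, both contained in $S_k$. Define
$$f(x)=\begin{cases}g_k(x)&\text{if }x\in V_k,\\[2pt] x+\frac1{2k}&\text{if }x\in W_k,\\[2pt] F(x)&\text{otherwise.}\end{cases}$$

**Bijectivity.** The function $f$ maps $V=\bigcup_kV_k$ bijectively onto $Z$. On $\mathbb R_+\setminus V$ we have $f=F\circ\tau$, where $\tau(x)=x-\frac1{2k}$ on $W_k$ and $\tau(x)=x$ elsewhere. The map $\tau$ sends $W_k$ bijectively onto $V_k\cup W_k$, so it is a bijection from $\mathbb R_+\setminus V$ onto $\mathbb R_+$. Hence $f$ maps $\mathbb R_+\setminus V$ bijectively onto $\mathbb R_+\setminus Z$.

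**Subadditivity.** Put $w(x)=f(x)-x$. Then $w=1$ outside $S$, and
$$\frac1{4k}\le w(x)\le\frac1k\qquad(x\in S_k). \tag{7}$$
On $V_k$, the lower bound follows from $\frac1{k+1}-\frac1{4k}\ge\frac1{4k}$. In particular $0<w\le1$.

If $x\notin S$ or $y\notin S$, then $w(x+y)\le1\le w(x)+w(y)$. If $x\in S_k$ and $y\in S_l$, then $x+y\in S_{k+l}$, so
$$w(x+y)\le\frac1{k+l}\le\frac1{4k}+\frac1{4l}\le w(x)+w(y).$$
Thus $w$ and $f$ are subadditive.

**Behaviour at $0$.** Each $S_k$ is dense, so (7) gives $\liminf_{x\to0}f(x)=0$. The complement of $S$ is dense, so $\limsup_{x\to0}f(x)=1$.

**Baire class.** The sets $V_k$, $W_k$, $S_k\setminus(V_k\cup W_k)$ and $\mathbb R_+\setminus S$ form a countable partition of $\mathbb R_+$. Each is $G_\delta$ or $F_\sigma$, and the restriction of $f$ to each is continuous. So preimages of open sets are $G_{\delta\sigma}$. By the Lebesgue–Hausdorff theorem [3, §24], $f$ is of Baire class at most 2. This proves part 1. ∎

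### 3.2. Baire class 1 is impossible

The argument is a one-sided version of Young's criterion for the Darboux property of Baire class 1 functions; see [2].

Let $f$ be as in part 2, and suppose that $\limsup_{t\to0}f(t)>c>0$. Since $f$ is injective, we may shrink $\eta$ so that $f$ omits the value $c$ on $I=(0,\eta)$. Then $I$ is the disjoint union of
$$I^-=\{x\in I:f(x)<c\},\qquad I^+=\{x\in I:f(x)>c\}.$$
Choose $t_n\to0^+$ with $f(t_n)\to0$. Subadditivity gives $f(z+t_n)\le f(z)+f(t_n)$ and, for $t_n<z$, also $f(z-t_n)\ge f(z)-f(t_n)$. Consequently:

(†) every point of $I^-$ is a limit of larger points of $I^-$, and every point of $I^+$ is a limit of smaller points of $I^+$.

Call an open subinterval of $I$ *good* if it contains no pair $x<y$ with $x\in I^-$ and $y\in I^+$. Equivalently, $\mathbf 1_{I^+}$ is nonincreasing on it. Both $I^-$ and $I^+$ accumulate at $0$, so $I$ is not good. A locally nonincreasing function on an interval is nonincreasing. Therefore the relatively closed set $Q$ of points of $I$ with no good neighbourhood is nonempty.

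By Baire's theorem [3, §24], $f|_Q$ has a point of continuity. So there is an open interval $U\subseteq I$ meeting $Q$ such that $U\cap Q\subseteq I^-$ or $U\cap Q\subseteq I^+$. As $U$ meets $Q$, it is not good. Choose $x<y$ in $U$ with $x\in I^-$ and $y\in I^+$.

Suppose that $U\cap Q\subseteq I^-$, and let $z=\sup(I^-\cap[x,y])$. If $z\in Q$, then $z\in I^-$. If $z\notin Q$, a good neighbourhood of $z$ contains a point $z'\le z$ of $I^-$, so again $z\in I^-$. Thus $z<y$, and (†) contradicts the definition of $z$.

Suppose instead that $U\cap Q\subseteq I^+$, and let $z=\inf(I^+\cap[x,y])$. In the same way $z\in I^+$. Thus $z>x$, and (†) again gives a contradiction.

Hence $\lim_{t\to0}f(t)=0$, and $f$ is continuous by Theorem MŚ. ∎

## 4. Functions of both signs

Theorem M, the conjecture in [7] and Theorem A all concern nonnegative functions. If both signs are allowed, the limit condition is automatic.

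**Proposition 7.** *Assume (1), and let $\varphi$ be any bijection of $\mathbb R_+$. If $P_\varphi$ is subadditive on all real-valued integrable simple functions, then $\varphi(t)=\varphi(1)t^p$ for some $p\ge1$.*

*Proof.* Put $a=\mu(A)<1$ and $b=\mu(B\setminus A)\in\mathbb R_+$. The function $g(x)=P_\varphi(x\mathbf 1_A)=f(a\varphi(x))$ is a subadditive bijection of $\mathbb R_+$. Adding the two functions $x\mathbf 1_A\pm y\mathbf 1_{B\setminus A}$ gives $g(2x)\le2f(a\varphi(x)+b\varphi(y))$ for all $y\ge0$. That is,
$$g(2x)\le2f(t)\qquad\text{whenever }t\ge a\varphi(x). \tag{8}$$
Taking $t=\varphi(x)$ gives $g(2x)\le2x$. By Theorem MŚ, $g$ is an increasing homeomorphism of $\mathbb R_+$.

Now let $\varepsilon>0$ and $0<s\le\varphi(\varepsilon)$. Applying (8) with $x=f(s)$ and $t=\varphi(\varepsilon)$ gives $f(s)\le\frac12g^{-1}(2\varepsilon)$. Hence $\lim_{s\to0}f(s)=0$, and Theorem M applies. ∎

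Some condition on the weights in Theorem A is necessary, since by [9] the conclusion fails for $a_1=a_2=1$. We do not determine exactly which weights admit a counterexample, nor whether the function in Theorem A can be measurable.
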